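\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KH}{K_G^{\mathbb{H}}}
\newcommand{\Sph}{\mathrm{S}^3}

\begin{document}
\title{Beyond the Haagerup bound for the quaternionic Grothendieck constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Grothendieck constant of the quaternions satisfies
$1.2054<640/(169\pi)\le \KH<1.2137$. Thus the Haagerup type bound $1.2168$ of
Friedland, Lai and Lim is not sharp, and $\KH$ rounded to two decimal places is
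$1.21$. The upper bound comes from a rounding function of two quaternion Gaussians.
It also improves the bound for the real Grothendieck inequality with rank four
constraint. The lower bound comes from a sharp inequality for the first and third
Hermite projections of bounded quaternion valued functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb{F}$ stand for the real numbers $\RR$, the complex numbers $\mathbb{C}$ or
the quaternions $\HH$. The Grothendieck constant $K_G^{\mathbb F}$ is the least $K$
for which
\begin{equation}\label{GI}
\max_{\|x_i\|=\|y_j\|=1}\biggl|\sum_{i=1}^m\sum_{j=1}^n M_{ij}\langle x_i,y_j\rangle\biggr|
\le K\max_{|\varepsilon_i|=|\delta_j|=1}
\biggl|\sum_{i=1}^m\sum_{j=1}^n M_{ij}\bar\varepsilon_i\delta_j\biggr|
\end{equation}
holds for all $l,m,n$ and all $M\in\mathbb{F}^{m\times n}$. Here
$x_i,y_j\in\mathbb{F}^l$ and $\varepsilon_i,\delta_j\in\mathbb{F}$. The inequality goes
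back to Grothendieck \cite{Gro}, and its matrix form to \cite{LP}. None of the three
constants is known.

Over $\RR$, Krivine's upper bound \cite{Kri} was shown not to be sharp by Braverman,
Makarychev, Makarychev and Naor \cite{BMMN}. The lower bound of Davie and Reeds
\cite{Dav,Ree} was recently raised to $6\pi/11$ by Saha et al.\ \cite{Saha}, and then to
$1.773$ in \cite{HJM2}. Over $\mathbb{C}$, Haagerup \cite{Haa} proved
$K_G^{\mathbb C}\le1.40491$. Davie's lower bound was improved by Guo, Fang and Lu
\cite{GFL} and by Heilman, Jones and Malavolta \cite{HJM}, who obtained
$1.4<K_G^{\mathbb C}<1.4049$. Over $\HH$, the best bounds we know of are those of
Friedland, Lai and Lim \cite{FLL}:
\begin{equation}\label{old}
1.1317<\frac{32}{9\pi}\le \KH\le 1.2168 .
\end{equation}
The upper bound in \eqref{old} is their main theorem, and the lower bound is the sharp
constant for positive semidefinite matrices.

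In this paper we prove that
\begin{equation}\label{new}
1.2054<\frac{640}{169\pi}\le \KH<1.2137 ,
\end{equation}
see Theorems \ref{upper} and \ref{lower}. This interval is less than one tenth as long
as the interval \eqref{old}. In particular the new upper bound is within $0.7\%$ of the
true value.

We now outline the two proofs. The Krivine--Haagerup method rounds a preprocessed
vector to $Z/|Z|$, where $Z$ is its Gaussian projection. We move $Z/|Z|$ along the unit
sphere, in a direction supplied by a second Gaussian, by an amount proportional to
$|Z|$. The first order effect of this perturbation has a closed form in terms of the
hypergeometric function of \cite{FLL}. Gaussian coordinates with different
preprocessing were used over $\RR$ in the limiting Krivine schemes of \cite{Saha}. The
coefficient criterion in Lemma \ref{criterion} is the quaternionic form of one used in
\cite{Saha,HJM}.

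For the lower bound we find the exact $(\infty,1)$ norm of $\Pi_1-\frac{11}{15}\Pi_3$ on
equivariant functions, where $\Pi_k$ is the projection on Hermite degree $k$. Operators
of this shape were used over $\RR$ in \cite{Saha} and over $\mathbb{C}$ in \cite{HJM}.
As in \cite{Saha,GFL} we pass to the half sum $u$ and the half difference $v$ of two
test functions, and as in \cite{GFL} we estimate $\Pi_3v$ with radial weights. It is
pointed out in \cite{GFL} that such an estimate ignores the pointwise orthogonality of
$u$ and $v$. We recover much of this loss by an inequality on the three dimensional
sphere, Lemma \ref{sphere}. The numerical work in both proofs is arithmetic with a few
explicit polynomials, and is given in the Appendix.

We do not determine $\KH$ exactly. Haagerup \cite{Haa} suggested a value for
$K_G^{\mathbb C}$, whose quaternionic analog is
\[
\biggl(\frac32\int_0^{\pi/2}\frac{\cos^4t}{\sqrt{1+\sin^2t}}\,dt\biggr)^{-1}\approx1.2123 .
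\]
This number lies in the interval \eqref{new}, and we leave open whether it equals $\KH$.

\section{Preliminaries on quaternions}

\subsection{Two norms}
We identify $\HH$ with $\RR^4$, with Euclidean product $a\cdot a'=\Re(\bar aa')$ and unit
sphere $\Sph$. We write $\sgn a=a/|a|$ for $a\neq0$. The space $\HH^l$ is a right vector
space with $\langle x,y\rangle=\sum_k\bar x_ky_k$. Denote the maxima on the left and on
the right of \eqref{GI}, with $l\ge m+n$, by $\|M\|_G$ and $\|M\|_{\infty,1}$. In both of
them the absolute value may be replaced by the real part, since all $y_j$ or all
$\delta_j$ may be multiplied on the right by one unit quaternion.

\subsection{Power series and the kernel trick}
For a real power series $h(t)=\sum_kh_kt^k$ let $\|h\|_1=\sum_k|h_k|$. This norm is
submultiplicative. If $h$ is odd and $\|h\|_1<\infty$, we extend $h$ to quaternions with
$|z|\le1$ by $h(z)=\sum_kh_kz|z|^{k-1}$.

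\begin{lemma}[{\cite[\S2.6]{FLL}}]\label{kernel}
Let $\sigma$ be an odd series with $\|\sigma\|_1\le1$. For finitely many unit vectors
$x_i,y_j\in\HH^l$ there are unit vectors $x_i',y_j'$ in some $\HH^{l'}$ with
$\langle x'_i,y'_j\rangle=\sigma(\langle x_i,y_j\rangle)$.
\end{lemma}

In \cite{FLL} this is stated for $\|\sigma\|_1=1$. For the general case rescale the
vectors, and restore their lengths with one new coordinate for the $x_i'$ and another
for the $y_j'$.

\subsection{Quaternion Gaussians}
A standard Gaussian in $\HH^n$ has $4n$ independent $N(0,1)$ real coordinates. For
$f,g:\HH^n\to\HH$ let $(f,g)=\E\,f\cdot g$ and $\|f\|_2^2=(f,f)$. The orthogonal
projection on the Hermite polynomials of degree $k$, applied to each real coordinate of
$f$, is denoted by $\Pi_k$. See \cite{Jan} for Hermite expansions and for the formulas of
Mehler and Wick. We call $f$ \emph{equivariant} if $f(za)=f(z)a$ for all $a\in\Sph$.
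Throughout,
\[
b=\frac{9\pi}{32}=0.8835729\ldots,\qquad \mu=\frac{\sqrt b}{2}.
\]
If $Z$ is a standard Gaussian in $\HH$ and $r=|Z|$, then $s=r^2/2$ has density $se^{-s}$.
Hence
\begin{equation}\label{moments}
\E r=4\mu,\quad \E r^3=20\mu,\quad \E r^5=140\mu,\quad
\E r^2=4,\quad \E r^4=24,\quad \E r^8=1920 .
\end{equation}
Two jointly Gaussian standard quaternions have \emph{correlation} $t\in[-1,1]$ if their
$4\times4$ cross covariance matrix is $tI$.

\subsection{The function $p(x)$ and its inverse}
Let $p(x)=b\,x\;{}_2F_1(\frac12,\frac12;3;x^2)$. We use two results of \cite{FLL}.

\begin{theorem}[{\cite[\S\S2.10--2.12]{FLL}}]\label{FLLthm}
\leavevmode
\begin{enumerate}
\item If $Z,Z'$ have correlation $t$, then $\E\,\sgn Z\cdot\sgn Z'=p(t)$.
\item For $|x|<1/b$ the inverse $q$ of the increasing function $p/b$ is given by a
convergent odd series $q(x)=x-\sum_{k\ge3}q_kx^k$, with all $q_k\ge0$.
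\end{enumerate}
\end{theorem}

Inversion of
$p(x)/b=x+\frac1{12}x^3+\frac3{128}x^5+\frac5{512}x^7+\frac{245}{49152}x^9+\cdots$ gives
\begin{equation}\label{qk}
q_3=\frac1{12},\qquad q_5=\frac1{384},\qquad q_7=\frac5{4608},\qquad
q_9=\frac{265}{663552}.
\end{equation}

\section{Rounding with two quaternion Gaussians}

\subsection{The correlation series}
Fix an odd series $\sigma$ with $\|\sigma\|_1\le1$. For a square integrable
$F:\HH^2\to\HH$ let $F_{jk}$ be its component of Hermite degree $j$ in the first variable
and $k$ in the second. Define the power series
\[
[F,\tilde F](t)=\sum_{j,k\ge0}(F_{jk},\tilde F_{jk})\,t^j\sigma(t)^k .
\]
This bracket is symmetric and bilinear, and it vanishes on components of different total
degrees. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\|[F,\tilde F]\|_1\le\|F\|_2\|\tilde F\|_2 .
\end{equation}
Let $(X,X')$ and $(Y,Y')$ be independent pairs with correlations $t$ and $\sigma(t)$.
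By Mehler's formula,
\begin{equation}\label{mehler}
[F,\tilde F](t)=\E\,F(X,Y)\cdot\tilde F(X',Y').
\end{equation}

\begin{lemma}\label{criterion}
Let $F:\HH^2\to\HH$ be equivariant with $|F|=1$ almost everywhere, and let $H=[F,F]$.
Then for every $c>0$,
\[
1/\KH\ge c-\|H-ct\|_1 .
\]
\end{lemma}

\begin{proof}
Since $F$ and $\sigma$ are odd, so is $H$. Choose unit vectors with
$\Re\sum M_{ij}z_{ij}=\|M\|_G$, where $z_{ij}=\langle x_i,y_j\rangle$. Take $x_i',y_j'$
from Lemma \ref{kernel}, and independent standard Gaussian vectors $g,g'$. Put
\[
\varepsilon_i=F(\langle g,x_i\rangle,\langle g',x_i'\rangle),\qquad
\delta_j=F(\langle g,y_j\rangle,\langle g',y_j'\rangle).
\]
We claim that $\E\,\bar\varepsilon_i\delta_j=H(z_{ij})$. Suppose first that $z_{ij}$ is
real. Then the real part of this expectation is $H(z_{ij})$ by \eqref{mehler}.
Multiplying the four Gaussians on the right by $a\in\Sph$ preserves their joint law. So
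the expectation is fixed under conjugation by every $a$, and hence is real. If we now
multiply $y_j$ and $y'_j$ on the right by $a\in\Sph$, both sides of the claim are
multiplied on the right by $a$. This proves the claim for arbitrary $z_{ij}$.

Write $H-ct=\sum_kh_kt^k$. By Lemma \ref{kernel},
$|\sum M_{ij}z_{ij}|z_{ij}|^{k-1}|\le\|M\|_G$ for odd $k$. Therefore
\[
\|M\|_{\infty,1}\ge\Re\sum_{i,j}M_{ij}H(z_{ij})\ge\Bigl(c-\sum_k|h_k|\Bigr)\|M\|_G .
\qedhere
\]
\end{proof}

\subsection{A perturbation of the sign function}
Fix $\alpha\in(0,1)$ and rotate the variables:
\[
Z=\sqrt\alpha\,X+\sqrt{1-\alpha}\,Y,\qquad V=\sqrt{1-\alpha}\,X-\sqrt\alpha\,Y .
\]
Define $Z',V'$ in the same way from $X',Y'$. The Gaussians $Z,V$ are independent. The
correlation of $Z,Z'$ is $\rho$, that of $V,V'$ is $\nu$, and that of $Z,V'$ and of
$V,Z'$ is $\kappa$, where
\begin{equation}\label{rnk}
\begin{gathered}
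\rho=\alpha t+(1-\alpha)\sigma,\qquad \nu=(1-\alpha)t+\alpha\sigma,\\
\kappa=\sqrt{\alpha(1-\alpha)}\,(t-\sigma)=\sqrt{\alpha/(1-\alpha)}\,(t-\rho).
\end{gathered}
\end{equation}
Let $r=|Z|$ and
\[
S=\sgn Z,\qquad V_\perp=V-(V\cdot S)S,\qquad D=rV_\perp,\qquad N=|D|^2S .
\]
Given $Z$, the vector $V_\perp$ is a standard three dimensional Gaussian. Thus
\eqref{moments} yields
\begin{equation}\label{norms}
\|D\|_2^2=12,\qquad \|N\|_2^2=360,\qquad \E|D|^8=1920\cdot945 .
\end{equation}
Our rounding function is
\begin{equation}\label{defF}
F=\sgn F_0,\qquad F_0=S+\beta D-\tfrac12\beta^2N,
\end{equation}
with a small $\beta>0$. All these functions commute with the action of $O(4)$ on $\HH$,
so they are equivariant. By Theorem \ref{FLLthm}, $[S,S]=p(\rho)$. The next two lemmas
give the terms of $[F_0,F_0]$ of first and second order in $\beta$.

\begin{lemma}\label{first}
$[S,D]=3\kappa\,p(\rho)/\rho$.
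\end{lemma}

\begin{proof}
It is enough to treat $0<|\rho|<1$. Let $r'=|Z'|$, let $\phi$ be the angle between $Z$
and $Z'$, and let $\zeta=\rho rr'/(1-\rho^2)$. Since
$\E[V\mid Z,Z']=\kappa(Z'-\rho Z)/(1-\rho^2)$, we have
\[
[S,D]=\frac{\kappa}{1-\rho^2}\,\E[rr'\sin^2\phi]=\frac\kappa\rho\,\E[\zeta\sin^2\phi].
\]
Given $r,r'$, the density of $\phi$ on $[0,\pi]$ is proportional to
$e^{\zeta\cos\phi}\sin^2\phi$. The derivative of $e^{\zeta\cos\phi}\sin^3\phi$ has
integral zero on $[0,\pi]$. Hence $\E[\zeta\sin^2\phi]=3\,\E\cos\phi=3p(\rho)$.
\end{proof}

\begin{lemma}\label{second}
Let
\begin{equation}\label{defG}
G=9\nu-15\rho+\tfrac{17}4\nu\rho^2+\tfrac54\rho^3-\kappa^2\rho .
\end{equation}
Then $\|[D,D]-[S,N]-bG\|_1\le1.503$.
\end{lemma}

\begin{proof}
By \eqref{moments}, $\Pi_1S=\mu Z$, $\Pi_1D=3\mu V$ and $\Pi_1N=15\mu Z$. The maps of
Hermite degree three which commute with $O(4)$ and are at most quadratic in $V$ are
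spanned by
\begin{gather*}
P_0=(|Z|^2-6)Z,\qquad P_1=(|Z|^2-4)V,\qquad P_2=(Z\cdot V)Z-V,\\
P_3=(|V|^2-4)Z,\qquad P_4=(Z\cdot V)V-Z .
\end{gather*}
Wick's formula gives
\begin{gather*}
[P_0,P_0]=48\rho^3,\qquad [P_0,P_3]=[P_0,P_4]=48\kappa^2\rho,\\
[P_1,P_1]=32\nu\rho^2+16\kappa^2\rho,\quad [P_1,P_2]=8\nu\rho^2+40\kappa^2\rho,\quad
[P_2,P_2]=20\nu\rho^2+28\kappa^2\rho .
\end{gather*}
Setting $\rho=\nu=1$ and $\kappa=0$ gives the corresponding inner products. The pair
$P_3,P_4$ has the same Gram matrix as $P_1,P_2$. The functions $D,P_1,P_2$ are odd in
$V$, and the others are even in $V$. From \eqref{moments},
\begin{gather*}
(S,P_0)=-4\mu,\qquad (D,P_1)=12\mu,\qquad (D,P_2)=-12\mu,\\
(N,P_0)=60\mu,\qquad (N,P_3)=120\mu,\qquad (N,P_4)=(S,P_3)=(S,P_4)=0 .
\end{gather*}
Consequently
\[
\Pi_3S=-\frac\mu{12}P_0,\qquad \Pi_3D=\frac\mu{12}(7P_1-10P_2),\qquad
\Pi_3N=\frac{5\mu}{12}(3P_0+10P_3-4P_4).
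\]
So degrees one and three contribute
\[
b\bigl(9\nu+\tfrac{17}4\nu\rho^2-\tfrac72\kappa^2\rho\bigr)\ \text{ to }[D,D],\qquad
b\bigl(15\rho-\tfrac54\rho^3-\tfrac52\kappa^2\rho\bigr)\ \text{ to }[S,N].
\]
The difference is $bG$. By \eqref{norms}, the remaining parts of $S$, $D$ and $N$ have
squared norms
\[
1-\tfrac{13}{12}b<0.0428,\qquad 12-\tfrac{53}4b<0.293,\qquad 360-\tfrac{1475}4b<34.19 .
\]
Now apply \eqref{CS}, and note that $0.293+\sqrt{0.0428\cdot34.19}<1.503$.
\end{proof}

\begin{proposition}\label{expansion}
Let $0<\beta\le0.007$ and $\eta=6\beta\sqrt{\alpha/(1-\alpha)}$. For the function $F$ in
\eqref{defF},
\[
\Bigl\|[F,F]-(1-\eta)p(\rho)-\eta\,t\,\frac{p(\rho)}\rho-b\beta^2G\Bigr\|_1\le2\beta^2 .
\]
\end{proposition}

\begin{proof}
As $D\cdot S=0$, we have $|F_0|^2=1+\beta^4|D|^4/4$. Hence $|F-F_0|\le\beta^4|D|^4/8$,
and $\|F-F_0\|_2\le169\beta^4$ by \eqref{norms}. Thus \eqref{CS} gives
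$\|[F,F]-[F_0,F_0]\|_1\le340\beta^4$. Next,
\[
[F_0,F_0]=p(\rho)+2\beta[S,D]+\beta^2\bigl([D,D]-[S,N]\bigr)-\beta^3[D,N]
+\tfrac14\beta^4[N,N].
\]
Lemma \ref{first} and \eqref{rnk} give $2\beta[S,D]=\eta(t-\rho)p(\rho)/\rho$. By Lemma
\ref{second}, \eqref{CS} and \eqref{norms}, the total error is at most
$1.503\beta^2+66\beta^3+430\beta^4\le2\beta^2$.
\end{proof}

\subsection{A new upper bound on $\KH$}

\begin{theorem}\label{upper}
$\KH<1.2137$.
\end{theorem}

\begin{proof}
Take
\begin{equation}\label{param}
\alpha=0.9225,\qquad \eta=0.14,\qquad
w(t)=\alpha t-0.0112\,t^3-0.00064\,t^5-0.00017\,t^7 .
\end{equation}
Then $\beta^2=\eta^2(1-\alpha)/(36\alpha)=4.5739\ldots\cdot10^{-5}$, so $\beta<0.007$.
Define $\rho=q(w)$, so that $p(\rho)=bw$. Proposition \ref{numrho} shows that
$\|\rho-\alpha t\|_1\le1-\alpha$. Hence the odd series
$\sigma=(\rho-\alpha t)/(1-\alpha)$ has $\|\sigma\|_1\le1$, and \eqref{rnk} holds. By
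Proposition \ref{numH},
\[
\bigl\|(1-\eta)w+\eta\,tw/\rho+\beta^2G-0.932749\,t\bigr\|_1<1.2\cdot10^{-4}.
\]
Proposition \ref{expansion} now gives
\[
\|[F,F]-0.932749\,b\,t\|_1<1.2\cdot10^{-4}\,b+2\beta^2<2\cdot10^{-4}.
\]
Since $0.932749\,b>0.82415$, Lemma \ref{criterion} yields $1/\KH>0.82395>1/1.2137$.
\end{proof}

For a real matrix $M$ we have
$\Re\sum M_{ij}\bar\varepsilon_i\delta_j=\sum M_{ij}\,\varepsilon_i\cdot\delta_j$. So we
also improve the constant $1.2168$ that Krivine rounding gives for the bipartite
inequality with rank four constraint \cite{BOV}.

\begin{corollary}
For every real matrix $M$ and all unit vectors $x_i,y_j$ in a real Hilbert space,
\[
\sum_{i,j}M_{ij}\langle x_i,y_j\rangle\le
1.2137\max_{\varepsilon_i,\delta_j\in\Sph}\sum_{i,j}M_{ij}\,\varepsilon_i\cdot\delta_j .
\]
\end{corollary}

\section{The first and third Hermite projections}

\subsection{An inequality on the sphere}
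In this section $\int$ without limits denotes the average over $\theta\in\Sph$. For
$v:\Sph\to\HH$ and $0\le c\le5/3$ define
\[
Q(v)=\Bigl(\int v\Bigr)\cdot\Bigl(\int(v\cdot\theta)\theta\Bigr),\qquad
C_c(v)=\int|v|^2+c\,Q(v).
\]

\begin{lemma}\label{sphere}
Let $u,v:\Sph\to\HH$ satisfy $|u\pm v|\le1$, and let $d=1-\int u\cdot\theta$. Then
\[
C_{5/3}(v)\le2d,\qquad C_{5/6}(v)\le2d-\tfrac12d^2 .
\]
\end{lemma}

\begin{proof}
Let $a=\int|v|^2\le1$ and $\tau=\frac56\sqrt a$. Choose a unit vector $e$ such that
$\int(v\cdot\theta)\theta$ is a nonnegative multiple of $e$, and put
$t(\theta)=\tau\,e\cdot\theta$. As $|\int v|\le\sqrt a$, we have
$\frac56Q(v)\le\int t\,v\cdot\theta$. Since $|t|<1$,
\[
|u+tv|^2=\tfrac{1+t}2|u+v|^2+\tfrac{1-t}2|u-v|^2-(1-t^2)|v|^2\le1-(1-t^2)|v|^2 .
\]
Therefore
\begin{equation}\label{sph1}
1-d+\tfrac56Q(v)\le\int(u+tv)\cdot\theta\le\int\sqrt{1-(1-t^2)|v|^2}.
\end{equation}
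The variable $e\cdot\theta$ has density $\frac2\pi\sqrt{1-x^2}$ on $[-1,1]$. So
$\int t^2=\tau^2/4$ and $\int(1-t^2)^{-1}=2/(1+\gamma)$, where
$\gamma=\sqrt{1-\tau^2}>\frac12$. By the Cauchy--Schwarz inequality, the square of the
right side of \eqref{sph1} is at most
\begin{align*}
\int(1-t^2)\int\Bigl(\frac1{1-t^2}-|v|^2\Bigr)
&=1-a+\frac{\tau^2a}4+\frac{\tau^4}{2(1+\gamma)^3}\\
&\le1-a+\Bigl(\frac{25}{144}+\frac4{27}\cdot\frac{625}{1296}\Bigr)a^2
\le\Bigl(1-\frac a2\Bigr)^2 .
\end{align*}
This proves the first inequality. Also $a\le1-\int|u|^2\le1-(1-d)^2$, that is,
$C_0(v)\le2d-d^2$. The second inequality is the average of this one and the first.
\end{proof}

We shall need the dual of the quadratic form $C_c$. For $e\in\HH$ let
$\Psi e(\theta)=(4(e\cdot\theta)\theta-e)/\sqrt3$. Then $\int|\Psi e|^2=|e|^2$, and the
coordinates of $\Psi e$ are spherical harmonics of degree two. Each square integrable $v$
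has an orthogonal decomposition $v=v_0+\Psi v_2+v^\perp$, where $v_0,v_2\in\HH$ and
$v^\perp$ is orthogonal to the constants and to all $\Psi e$. We have
$\int(v\cdot\theta)\theta=(v_0+\sqrt3\,v_2)/4$, so
\[
C_c(v)=\Bigl(1+\frac c4\Bigr)|v_0|^2+\frac{\sqrt3\,c}4v_0\cdot v_2+|v_2|^2+\int|v^\perp|^2 .
\]
The $2\times2$ block has determinant $\Lambda_c=1+c/4-3c^2/64>0$. Thus $C_c$ is positive
definite, and $(\int h\cdot v)^2\le C_c^*(h)C_c(v)$, where
\begin{equation}\label{dual}
\Lambda_cC_c^*(h)=|h_0|^2-\frac{\sqrt3\,c}4h_0\cdot h_2+\Bigl(1+\frac c4\Bigr)|h_2|^2
+\Lambda_c\int|h^\perp|^2 .
\end{equation}

\subsection{Radial weights}
Write a standard Gaussian $z\in\HH^n$ as $z=(\sqrt{2s}\,\theta,\omega)$, with
$\theta\in\Sph$ and $\omega\in\HH^{n-1}$. For $v:\HH^n\to\HH$ we apply $C_c$ and $C_c^*$
in the variable $\theta$, and obtain functions of $s$ and $\omega$.

\begin{lemma}\label{weights}
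Let either
\[
\text{\rm(A)}\quad c=\frac53,\quad U(s)=\frac{\sqrt s}{s^2-12s+81},
\qquad\text{or}\qquad
\text{\rm(B)}\quad c=\frac56,\quad U(s)=s^{1/3}.
\]
Put $J=\E\,U^{-1}$. Then every bounded $v:\HH^n\to\HH$ satisfies
\[
\|\Pi_3v\|_2^2\le\frac J{\Lambda_c}\,\E[U\,C_c(v)].
\]
\end{lemma}

\begin{proof}
Let $h=\Pi_3v$. Then $\|h\|_2^4=(h,v)^2\le\E[U^{-1}C_c^*(h)]\,\E[U\,C_c(v)]$. So it
suffices to prove
\begin{equation}\label{goal}
J^{-1}\Lambda_c\,\E[U^{-1}C_c^*(h)]\le\|h\|_2^2 .
\end{equation}
Expand $h$ in the real orthonormal Hermite basis of the variable $\omega$. Both sides of
\eqref{goal} are additive over this expansion. Hence we may assume that $h$ depends only
on $z_1$ and has pure Hermite degree $0$, $1$, $2$ or $3$. In these four cases $h$ has the
form
\[
Y_0,\qquad \sqrt{\frac s2}\,Y_1,\qquad \frac{2-s}{\sqrt2}\,Y_0+\frac s{\sqrt6}\,Y_2,\qquad
\sqrt{\frac s6}\,(3-s)Y_1+\sqrt{\frac{s^3}{24}}\,Y_3 .
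\]
Here the coordinates of $Y_k(\theta)$ are spherical harmonics of degree $k$, and
$\|h\|_2^2=\sum_k\int|Y_k|^2$. In degree $0$, \eqref{goal} is an equality.

Let $m_j=J^{-1}\E[s^jU^{-1}]$ and $\chi=\frac c{16}|m_2-2m_1|$. In degrees $1$ and $3$ we
have $h=h^\perp$. In degree $2$ we use $\Lambda_c\le1+c/4$, and note that the mixed term
of \eqref{dual} contributes at most $\chi(|Y_0|^2+\int|Y_2|^2)$. Thus \eqref{goal} holds if
the following five numbers are at most $1$:
\begin{gather*}
g_1=\frac{\Lambda_cm_1}2,\qquad g_2=\frac{4-4m_1+m_2}2+\chi,\qquad
g_3=\Bigl(1+\frac c4\Bigr)\frac{m_2}6+\chi,\\
g_4=\frac{\Lambda_c(9m_1-6m_2+m_3)}6,\qquad g_5=\frac{\Lambda_cm_3}{24}.
\end{gather*}
The formula $\E s^k=\Gamma(k+2)$ gives the values below, with the $g_i$ rounded up.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc|ccccc}
&\Lambda_c&J&m_1&m_2&m_3&g_1&g_2&g_3&g_4&g_5\\ \hline
\text{(A)}&\frac{247}{192}&\frac{267}4\Gamma(\frac32)&\frac{239}{178}&\frac{1095}{356}
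&\frac{7245}{712}&0.87&0.90&0.77&0.82&0.55\\
\text{(B)}&\frac{301}{256}&\Gamma(\frac53)&\frac53&\frac{40}9&\frac{440}{27}
&0.98&0.95&0.96&0.91&0.80
\end{array}
\]
This proves \eqref{goal}.
\end{proof}

Let $\E_*$ be the expectation for the density $s^{3/2}e^{-s}/\Gamma(\frac52)$. Thus
$\E[\sqrt s\,\phi(s)]=\Gamma(\frac52)\E_*\phi$ and $\E_*s=\frac52$. Note that
$\Gamma(\frac52)^2=2b$.

\begin{lemma}\label{AB}
Let $u,v:\HH^n\to\HH$ satisfy $|u\pm v|\le1$. Put
\begin{equation}\label{xy}
d(s)=1-\E[u\cdot\theta\mid s],\qquad x=\E_*d,\qquad y=\E_*[(3-s)d].
\end{equation}
Then $x\ge0$, $y\le3x$, and $\frac3b\|\Pi_3v\|_2^2\le\min\{A(x,y),B(x,y)\}$, where
\begin{align*}
A(x,y)&=0.85411\,(9x-y),\\
B(x,y)&=5.103\,\Bigl(1.216475-\tfrac65\bigl(1-\tfrac x2\bigr)^2-\tfrac1{80}(1+x-3y)^2\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
The first two claims hold because $d\ge0$. Apply Lemma \ref{sphere} for fixed $s,\omega$,
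and average over $\omega$. By concavity,
\[
\E[C_{5/3}(v)\mid s]\le2d,\qquad \E[C_{5/6}(v)\mid s]\le2-2\phi^2,
\quad\text{where }\phi=1-d/2 .
\]
In case (A), the identity $(s+6)(s^2-12s+81)=486+s(s-3)^2$ gives
$U\le\sqrt s\,(s+6)/486$. As $\E_*[(s+6)d]=9x-y$, Lemma \ref{weights} yields
\[
\frac3b\|\Pi_3v\|_2^2\le\frac3b\cdot\frac{192}{247}\cdot\frac{267}4\,\Gamma(\tfrac32)
\cdot\frac{\Gamma(\frac52)}{243}(9x-y)=\frac{5696}{6669}(9x-y)\le A(x,y).
\]
In case (B) it yields
\[
\frac3b\|\Pi_3v\|_2^2\le\frac{1536}{301}\cdot\frac{\Gamma(\frac53)}b
\Bigl(\Gamma(\tfrac73)-\E[s^{1/3}\phi^2]\Bigr).
\]
The functions $1$ and $\frac83-s$ are orthogonal for the measure $s^{5/3}e^{-s}ds$, with
squared norms $\Gamma(\frac83)$ and $\frac83\Gamma(\frac83)$. Bessel's inequality for
$s^{-1/6}\phi$ gives
\[
\E[s^{1/3}\phi^2]\ge\frac{2b}{\Gamma(\frac83)}
\Bigl((\E_*\phi)^2+\tfrac38\bigl(\E_*[(\tfrac83-s)\phi]\bigr)^2\Bigr).
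\]
Here $\E_*\phi=1-x/2$ and $\E_*[(\frac83-s)\phi]=(1+x-3y)/6$. It remains to note that
$\Gamma(\frac53)\Gamma(\frac73)/b=512/(243\sqrt3)<1.216475$ and $1536/301<5.103$.
\end{proof}

\subsection{A sharp inequality}

\begin{theorem}\label{sharp}
Let $n\ge1$, and let $f,g:\HH^n\to\HH$ be equivariant with $|f|,|g|\le1$. Then
\begin{equation}\label{sharpineq}
(\Pi_1f,g)-\frac{11}{15}(\Pi_3f,g)\le\frac{169\pi}{640}.
\end{equation}
Equality holds for $f=g=\sgn z_1$.
\end{theorem}

\begin{proof}
Let $\lambda=11/15$, so that the right side is $b(1-\lambda/12)=0.8295\ldots$. The case of
equality follows from $\|\Pi_1S\|_2^2=b$ and $\|\Pi_3S\|_2^2=b/12$.

Put $u=(f+g)/2$ and $v=(f-g)/2$. The left side of \eqref{sharpineq} equals
$L-\|\Pi_1v\|_2^2$, where
\[
L=\|\Pi_1u\|_2^2-\lambda\|\Pi_3u\|_2^2+\lambda\|\Pi_3v\|_2^2 .
\]
The function $\Pi_1u$ is real linear and equivariant, hence equal to
$\langle\xi,z\rangle$ for some $\xi\in\HH^n$. After a unitary change of variables it is a
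nonnegative multiple of $z_1$. Define $x,y$ by \eqref{xy}. Then
\[
(u,z_1)=2\sqrt b\,(1-x)\ge0,\qquad (u,(3-s)z_1)=2\sqrt b\,(\tfrac12-y).
\]
The functions $z_1$ and $(3-s)z_1$ have Hermite degrees $1$ and $3$, and squared norms
$4$ and $12$. Hence $x\le1$ and
\[
\|\Pi_1u\|_2^2=b(1-x)^2,\qquad \|\Pi_3u\|_2^2\ge\tfrac b3(\tfrac12-y)^2 .
\]

Suppose that $x\ge0.4$. Since $|u|^2+|v|^2\le1$, we have
$\|\Pi_3v\|_2^2\le1-\|\Pi_1u\|_2^2$. So $L\le\lambda+0.36(1-\lambda)b<0.82$.

Suppose that $x\le0.4$. Let
\begin{equation}\label{defT}
T(x,y)=\tfrac{45}{11}(2x-x^2)-y+y^2 .
\end{equation}
Lemma \ref{AB} and Proposition \ref{quadratics} give
$\|\Pi_3v\|_2^2\le\frac b3T(x,y)$. Therefore
\[
L/b\le(1-x)^2-\tfrac\lambda3(\tfrac12-y)^2+\tfrac\lambda3T(x,y)=1-\tfrac\lambda{12}.
\qedhere
\]
\end{proof}

\subsection{A lower bound on $\KH$}

\begin{theorem}\label{lower}
$\KH\ge\dfrac{640}{169\pi}>1.2054$.
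\end{theorem}

\begin{proof}
Let $R=\Pi_1-\frac{11}{15}\Pi_3$ and $\mathcal Pf(z)=\int f(z\theta)\bar\theta$. Both
operators are contractions on $L^2$, and they commute with left multiplication by a
constant quaternion. The function $\mathcal Pf$ is equivariant, and $|f|\le1$ implies
$|\mathcal Pf|\le1$. We let both operators act coordinatewise on $\HH^n$ valued functions.

The function $\psi_0(z)=z/\sqrt{4n}$ has $L^2$ norm one and is fixed by $R$ and
$\mathcal P$. Its $L^2$ distance from $z/\|z\|$ tends to zero as $n\to\infty$. So for each
$\epsilon>0$ there are $n$, a finite measurable partition $(E_i)$ of $\HH^n$ and unit
vectors $x_i\in\HH^n$ such that $\psi=\sum_ix_i1_{E_i}$ satisfies
$\|\psi-\psi_0\|_2\le\epsilon$. Put $\phi_i=\mathcal P1_{E_i}$ and
$M_{ij}=\E[\phi_j\,\overline{R\phi_i}]$. For $f=\sum_i\varepsilon_i1_{E_i}$ and
$g=\sum_j\delta_j1_{E_j}$, the identity $\Re(aa')=\Re(a'a)$ gives
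\[
\Re\sum_{i,j}M_{ij}\bar\varepsilon_i\delta_j=(R\mathcal Pf,\mathcal Pg).
\]
By Theorem \ref{sharp}, $\|M\|_{\infty,1}\le169\pi/640$. Summing the same identity over
the coordinates of $\psi$, we get
\[
\|M\|_G\ge\Re\sum_{i,j}M_{ij}\langle x_i,x_j\rangle
=(R\mathcal P\psi,\mathcal P\psi)\ge1-2\epsilon .
\]
Let $\epsilon\to0$.
\end{proof}

\appendix
\section{Numerical estimates}

\subsection{The series $\rho$}
Let $\alpha,\eta,w$ be as in \eqref{param}, and let $\rho=q(w)$. This series converges in
norm, since $\|w\|_1=0.93451<1/b$.

\begin{proposition}\label{numrho}
Let $\rho_0=\alpha t-0.076621\,t^3-0.000574\,t^7-0.000104\,t^9$. Then
$\|\rho-\rho_0\|_1<1.9\cdot10^{-4}$. In particular $\|\rho-\alpha t\|_1<0.0775=1-\alpha$.
\end{proposition}

\begin{proof}
We have $\alpha t-\rho=(\alpha t-w)+\sum_{k\ge3}q_kw^k$. By \eqref{qk} the first terms have
the following coefficients, in units of $10^{-6}$ and rounded to one decimal place.
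\[
\begin{array}{c|rrrrr}
&t^3&t^5&t^7&t^9&t^{11}\\ \hline
\alpha t-w&11200.0&640.0&170.0&&\\
q_3w^3&65421.1&-2382.8&-107.2&-33.0&1.0\\
q_5w^5&&1739.8&-105.6&-3.5&-1.3\\
q_7w^7&&&616.9&-52.4&-1.1\\
q_9w^9&&&&193.2&-21.1
\end{array}
\]
The higher coefficients of these five polynomials have total absolute value below
$2\cdot10^{-6}$. So their sum is within $3\cdot10^{-5}$ of $\alpha t-\rho_0$ in norm.

To bound the other terms, consider the series ${}_2F_1(\frac12,\frac12;3;0.864^2)$. Its
first twelve terms add up to less than $1.082187$. The next term is less than
$8.6\cdot10^{-6}$, and the ratio of consecutive terms is below $\frac34$. Hence
$p(0.864)/b<x_1:=0.93504$, that is, $q(x_1)>0.864$. Since $\|w\|_1<x_1$ and $q_k\ge0$,
\[
\Bigl\|\sum_{k\ge11}q_kw^k\Bigr\|_1\le x_1-q(x_1)-\sum_{3\le k\le9}q_kx_1^k
<0.07104-0.070882<1.6\cdot10^{-4}.\qedhere
\]
\end{proof}

\subsection{The correlation series of $F$}

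\begin{proposition}\label{numH}
With the parameters of Theorem \ref{upper},
\[
\bigl\|(1-\eta)w+\eta\,tw/\rho+\beta^2G-0.932749\,t\bigr\|_1<1.2\cdot10^{-4}.
\]
\end{proposition}

\begin{proof}
Let $\Phi=1+0.070917\,t^2+0.005196\,t^4+0.00087\,t^6+0.000229\,t^8$. Multiplying out gives
$\|w-\rho_0\Phi\|_1<3.1\cdot10^{-5}$; the main contribution is the coefficient
$2.79\cdot10^{-5}$ of $t^{11}$. By Proposition \ref{numrho} and the geometric series,
$\|t/\rho\|_1\le1/(2\alpha-1)$. Thus
\begin{equation}\label{err1}
\|w/\rho-\Phi\|_1\le\frac{3.1\cdot10^{-5}+1.078\cdot1.9\cdot10^{-4}}{0.845}<2.8\cdot10^{-4}.
\end{equation}

Let $G_0$ be the polynomial obtained from \eqref{rnk} and \eqref{defG} with $-t^3$ in place
of $\sigma$. To four decimal places,
\[
G_0=-13.1400\,t-5.9443\,t^3-3.7573\,t^5+0.5285\,t^7-0.0186\,t^9 .
\]
Proposition \ref{numrho} gives $\|\sigma+t^3\|_1<0.023$. So this replacement changes
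$\rho,\nu,\kappa$ by at most $0.0018$, $0.0213$, $0.0062$ in norm. Both before and after
it, their norms are at most $1$, $1$, $0.54$. By submultiplicativity,
\begin{equation}\label{err2}
\|G-G_0\|_1\le13.25\cdot0.0213+27.55\cdot0.0018+1.08\cdot0.0062<0.34 .
\end{equation}

Finally, the coefficients of $t,t^3,\dots,t^9$ in $(1-\eta)w+\eta\,t\Phi+\beta^2G_0$ are,
to seven decimal places,
\[
0.9327490,\qquad 0.0000245,\qquad 0.0000052,\qquad -0.0000002,\qquad 0.0000312 .
\]
By \eqref{err1} and \eqref{err2}, the norm in the statement is less than
\[
6.2\cdot10^{-5}+2.8\cdot10^{-4}\,\eta+0.34\,\beta^2<1.2\cdot10^{-4}.\qedhere
\]
\end{proof}

\subsection{Three quadratic polynomials}
Let $A,B$ be as in Lemma \ref{AB}, and let $T$ be as in \eqref{defT}.

\begin{proposition}\label{quadratics}
If $0\le x\le0.4$ and $y\le3x$, then $\min\{A,B\}\le T$ at $(x,y)$.
\end{proposition}

\begin{proof}
With coefficients rounded to six decimal places,
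\begin{align*}
T-A&=0.494828\,x-4.090909\,x^2-0.14589\,y+y^2,\\
T-B&=-0.020284+2.185793\,x-2.496222\,x^2-(1.382725+0.382725\,x)\,y+1.574088\,y^2 .
\end{align*}
The rounding errors are far smaller than the margins below.

(1) Let $0\le x\le0.013$. As $y\le3x$, we have $T-A\ge x(0.057-4.1x)\ge0$.

(2) Let $0.013\le x\le0.1$. Minimizing over $y$ gives
$T-A\ge0.4948x-4.091x^2-0.00533$. This concave function is positive at both endpoints.

(3) Let $0.1\le x\le0.24$, and put $y_0=2.25x-0.11\in[0.115,0.43]$. The function $T-A$
increases in $y$ for $y\ge0.073$, and $T-B$ decreases in $y$ for $y\le0.439$. So it
suffices to check that both are positive at $y=y_0$. There
\[
T-A\ge0.9715x^2-0.3285x+0.0281,\qquad T-B\ge4.611x^2-1.663x+0.1508,
\]
and both quadratics have negative discriminant.

(4) Let $0.24\le x\le0.4$. The minimum of $T-B$ over $y$ is a concave function of $x$. It
exceeds $0.01$ at $x=0.24$ and $0.07$ at $x=0.4$.
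\end{proof}

\begin{thebibliography}{99}

\bibitem{BMMN} M.~Braverman, K.~Makarychev, Y.~Makarychev, and A.~Naor,
\emph{The Grothendieck constant is strictly smaller than Krivine's bound},
Forum Math. Pi \textbf{1} (2013), e4.

\bibitem{BOV} J.~Bri\"et, F.~M. de Oliveira Filho, and F.~Vallentin,
\emph{Grothendieck inequalities for semidefinite programs with rank constraint},
Theory Comput. \textbf{10} (2014), 77--105.

\bibitem{Dav} A.~M. Davie, \emph{Lower bound for $K_G$}, unpublished note, 1984.

\bibitem{FLL} S.~Friedland, Z.~Lai, and L.-H. Lim,
\emph{Haagerup bound for quaternionic Grothendieck inequality}, arXiv:2212.00208.

\bibitem{Gro} A.~Grothendieck,
\emph{R\'esum\'e de la th\'eorie m\'etrique des produits tensoriels topologiques},
Bol. Soc. Mat. S\~ao Paulo \textbf{8} (1953), 1--79.

\bibitem{GFL} S.~Guo, E.~X. Fang, and J.~Lu,
\emph{An improved lower bound for the complex Grothendieck constant}, arXiv:2609.07000.

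\bibitem{Haa} U.~Haagerup,
\emph{A new upper bound for the complex Grothendieck constant},
Israel J. Math. \textbf{60} (1987), 199--224.

\bibitem{HJM} S.~Heilman, C.~Jones, and G.~Malavolta,
\emph{Sharper bounds for the complex Grothendieck constant}, arXiv:2609.25462.

\bibitem{HJM2} S.~Heilman, C.~Jones, and G.~Malavolta,
\emph{Primal/dual method for the Grothendieck constant}, arXiv:2610.10477.

\bibitem{Jan} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{Kri} J.-L. Krivine,
\emph{Constantes de Grothendieck et fonctions de type positif sur les sph\`eres},
Adv. Math. \textbf{31} (1979), 16--30.

\bibitem{LP} J.~Lindenstrauss and A.~Pe{\l}czy\'nski,
\emph{Absolutely summing operators in $\mathcal L_p$-spaces and their applications},
Studia Math. \textbf{29} (1968), 275--326.

\bibitem{Ree} J.~A. Reeds,
\emph{A new lower bound on the real Grothendieck constant}, unpublished note, 1991.

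\bibitem{Saha} R.~Saha, A.~Li, A.~Xue, S.~Chaudhuri, A.~Klivans, P.~K. Kothari, and R.~Meka,
\emph{New lower and upper bounds for the Grothendieck constant}, arXiv:2608.11158.

\end{thebibliography}
\end{document}
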